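\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
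\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Cherednik's theorem and the stabilizers of CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real number field and $D$ is a quaternion division
algebra over $F$ which is split at one real place $\chi_0$ and ramified at the
others. We identify $D\otimes_{F,\chi_0}\BR$ with $\Mat_2(\BR)$. The homomorphism
$h_D(a+b\mathbf{i})=\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$
gives rise to a tower of Shimura curves with canonical models over $\chi_0(F)$.
By a theorem of Cherednik \cite{Ch2}, these curves become quotients of the
$p$-adic half plane at a prime where $D$ is ramified. We give a short proof of
this theorem in the precise form due to Boutot and Zink \cite[Thm.~1.1]{BZ},
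which includes the integral model, the Hecke action and the descent datum. We
begin with the statement.

Choose embeddings $\BC\leftarrow\bar{\BQ}\rightarrow\bar{\BQ}_p$. Then $\chi_0$
singles out a prime $\fp$ of $F$ above $p$, and we assume that $D_\fp$ is a
division algebra. The field $E=F_\fp\subset\bar{\BQ}_p$ is the completion of the
reflex field. We write $\ord$ for its normalized valuation, $\breve{E}$ for its
completed maximal unramified extension, $\tau$ for the Frobenius of
$\breve{E}/E$, and $\tau_c$ for $\Spec\tau^{-1}$ or $\Spf\tau^{-1}$. Reduced
traces and norms are denoted by $\tr$ and $\Nm$. Let $\BA^\fp$ be the ring of
finite adeles of $F$ away from $\fp$, and put
\[
  G^\fp=(D\otimes_F\BA^\fp)^\times,\qquad
  G=(D\otimes_\BQ\BA_f)^\times/O_{D_\fp}^\times=G^\fp\times\BZ ,
\]
where the projection to $\BZ$ is $\ord\circ\Nm$ on $D_\fp^\times$. A prime element
of $D_\fp$ gives the central element $\Pi=(1,1)$ of $G$. For an open compact
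subgroup $K\subset G^\fp$, let $\Sh_K$ be the base change to $E$ of the canonical
model of level $O_{D_\fp}^\times K$. The Hecke action of
$(D\otimes\BA_f)^\times$ on these curves factors through $G$.

Let $\check{D}$ be the totally definite quaternion algebra over $F$ which is
split at $\fp$ and agrees with $D$ at the other finite places. We fix
identifications $\check{D}_\fp=\Mat_2(E)$ and
$\check{D}\otimes_F\BA^\fp=D\otimes_F\BA^\fp$. Both $D^\times$ and
$\check{D}^\times$ are embedded in $G$ by $b\mapsto(b,\ord\Nm b)$. Moreover
$\check{D}^\times$ acts through $\PGL_2(E)$ on the standard formal model
$\hat{\Omega}$ over $\Spf O_E$ of the $p$-adic half plane. For $g\in G$ let
$\Gamma_g\subset\PGL_2(E)$ be the image of $\check{D}^\times\cap gKg^{-1}$, the
intersection being taken in $G$. We call $K$ \emph{small} if all $\Gamma_g$ are
torsion free. By Lemma \ref{small}, this holds as soon as the level away from $p$
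is sufficiently small, whatever the level at the other primes above $p$. A
\emph{stable curve} is allowed to have geometric fibres which are disjoint unions
of stable curves in the sense of \cite{DM}.

\begin{theorem}\label{main}
Let $K$ be small.
\begin{enumerate}
\item The curve $\Sh_K$ has a stable model $\widetilde{\Sh}_K$ over $O_E$. It is
regular, and the Hecke operators extend to these models.
\item There are isomorphisms of formal schemes over $O_{\breve{E}}$,
\[
  \Theta_K\colon\ \check{D}^\times\backslash
  \big((\hat{\Omega}\times_{\Spf O_E}\Spf O_{\breve{E}})\times G/K\big)
  \overset{\sim}{\longrightarrow}
  \big(\widetilde{\Sh}_K\otimes_{O_E}O_{\breve{E}}\big)^\wedge ,
\]
which commute with the Hecke operators of $(D\otimes\BA_f)^\times$ as $K$ varies.
On the right we complete along the special fibre.
\item The natural Weil descent datum on the right corresponds to
$\id\times\tau_c\times\Pi^{-1}$ on the left:
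\[
  (\id\times\tau_c)\circ\Theta_K=\Theta_K\circ(\id\times\tau_c\times\Pi^{-1}).
\]
\end{enumerate}
\end{theorem}

Stable models are unique \cite[Lem.~1.12]{DM}, so $\widetilde{\Sh}_K$ is the
model considered in \cite{BZ}. Concretely, the source of $\Theta_K$ is the disjoint
union of the Mumford curves $\Gamma_g\backslash\hat{\Omega}$ for
$g\in\check{D}^\times\backslash G/K$, extended to $O_{\breve{E}}$.

The proofs known to us follow one of two routes. The first is due to Drinfeld
\cite{Dr}, who treated $F=\BQ$; see also \cite{BC}. It rests on the
interpretation of $\hat{\Omega}$ as a moduli space of formal groups, recently
reproved in \cite{Van}. Boutot and Zink take this route for general $F$. They
embed the curve in a twist of an auxiliary Shimura variety of PEL type, construct
integral models of the latter, apply the uniformization theorem of \cite{RZ}, and
undo the twists.

The second route is that of Cherednik \cite{Ch1}, \cite{Ch2}, who built on
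Ihara's method of elliptic elements \cite{Ih}. Varshavsky extended it to higher
dimensions \cite{V1}, \cite{V2}, and recast it as a characterization of Shimura
varieties \cite{V3}. One starts from the Mumford curves, regards them as complex
curves, and uniformizes the whole tower by a group $\Delta$. The difficulty is to
prove that $\Delta$ comes from $D^\times$. In \cite{V1}, Margulis' arithmeticity
theorem shows that the tower is a finite covering of a Shimura tower, Drinfeld's
coverings give the local invariant at $\fp$, and a comparison of volumes, based on
results of Kottwitz on Tamagawa measures, shows that the covering has degree one.
The characterization in \cite{V3} also relies on Margulis' theorem.

We take the second route, and replace these three steps by linear algebra. The
stabilizer of a point in the tower of Mumford curves is, modulo $F^\times$, either
trivial or the \emph{entire} multiplicative group of a CM field. Hence elements of
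a stabilizer can be added as well as multiplied. We use this twice.
\begin{itemize}
\item If $l$ and $m$ lie in two such fields, then a comparison of the elements
$(1+sl)m$ and $(1-sl)m$ shows that $\tr(lm)\in F$. It follows that these fields
span a quaternion algebra $D'$ over $F$. This replaces the arithmeticity theorem.
\item If an elliptic element $a\in D'$ gives an element of $\Delta$, then so does
$1+a$. It follows that $\Delta$ is open in $D'^\times/F^\times$ for the real
topology, and thus contains all elements of positive norm. This replaces the
comparison of volumes.
\end{itemize}
The invariant of $D'$ at $\fp$ is then forced by the product formula.

Besides standard facts on quaternion algebras, class field theory and descent, the
proof uses Mumford's construction (Theorem \ref{mumford}), the uniformization of
compact Riemann surfaces, and the reciprocity law \eqref{rec}. This law is the
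definition of the canonical model, whose existence is presupposed by the
statement. No moduli problem, $p$-divisible group or auxiliary Shimura variety
occurs, and strong approximation is not needed either.

The construction of $\Delta$, the comparison of derivatives at fixed points and
the descent by means of special points belong to the method of Ihara, Cherednik and
Varshavsky; we include their proofs. That stabilizers are full groups of rational
points is among the axioms of \cite{V3}, and the recovery of a quaternion algebra
from traces is familiar from Takeuchi's work \cite{Ta}. Our contribution is
Proposition \ref{recognition} with its proof. We know \cite{Ch1} and \cite{Ch2}
only through their abstracts and the account in \cite{V1}, and we have not seen the
text of the recent preprint \cite{SW} on $p$-adic uniformization.

The paper is arranged as follows. The algebraic argument is in \S\ref{s:alg}. In
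\S\ref{s:tower} we verify its hypotheses for the tower of Mumford curves, and in
\S\ref{s:unif} we deduce Theorem \ref{main}. The conventions which determine the
exponent of $\Pi$ are collected in \S\ref{s:conv}.

\section{The quaternion algebra spanned by the stabilizers}\label{s:alg}

In this section we characterize $D^\times$ by the stabilizers of points in the
complex upper half plane $\CH$. No discreteness assumption is made.

Let $Z$ be the closure of $F^\times$ in $G$, and let $\bar{G}=G/Z$. We regard
$R=\BR\times\BA^\fp$ as an $F$-algebra, using $\chi_0$ on the first factor, and put
\[
  A=D\otimes_FR=\Mat_2(\BR)\times(\check{D}\otimes_F\BA^\fp).
\]
We write $a=(a_\infty,a_f)$ for its elements and $a\mapsto\bar{a}$ for its main
involution, so that $\tr a=a+\bar{a}$ and $\Nm a=a\bar{a}$ lie in $R$. On the group
\[
  A_+=\{a\in A\mid \Nm a\in F^\times,\ \chi_0(\Nm a)>0\}
\]
we have the homomorphism
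\[
  \kappa\colon A_+\longrightarrow\PGL_2^+(\BR)\times\bar{G},\qquad
  a\longmapsto\big(a_\infty,(a_f,\ord\Nm a)\big).
\]
It satisfies $F^\times\subset\ker\kappa\subset R^\times$. Both groups act on $\CH$
through their real components. We put $D_+=D\cap A_+$.

A real $2\times2$ matrix $\alpha$ is \emph{elliptic} if
$(\tr\alpha)^2<4\det\alpha$. This is an open condition, and it implies that $\alpha$
has exactly one fixed point in $\CH$. We call $a\in A$ elliptic if $a_\infty$ is.

\begin{definition}
A \emph{CM subfield} of $A$ is an $F$-subalgebra $M$ which is a totally imaginary
quadratic extension of $F$, and on which the main involution induces the nontrivial
automorphism.
\end{definition}

For such a field we have $M^\times\subset A_+$. The elements of
$M\smallsetminus F$ are elliptic and share a fixed point $z_M\in\CH$.

\begin{proposition}\label{recognition}
Let $\Delta\subset\PGL_2^+(\BR)\times\bar{G}$ be a subgroup with the following
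properties.
\begin{enumerate}
\item[(a)] For each $z\in\CH$, the stabilizer $\Delta_z$ is trivial or equal to
$\kappa(M^\times)$ for a CM subfield $M\subset A$.
\item[(b)] At least two points of $\CH$ have a nontrivial stabilizer.
\end{enumerate}
Then there is $c\in A^\times$ such that $\Delta=\kappa(c^{-1}D_+c)$, and such that
$c^{-1}Dc$ contains every CM subfield $M$ with $\kappa(M^\times)\subset\Delta$.
\end{proposition}

The proof needs three lemmas. Call a CM subfield $M$ \emph{admissible} if
$\kappa(M^\times)\subset\Delta$. Let $a\in\kappa^{-1}(\Delta)$ be elliptic. Applying
(a) to its fixed point, we find that
\begin{equation}\label{elliptic}
  a=rm,\qquad\text{with $r\in R^\times$ and $m$ in an admissible field.}
\end{equation}
Here $r^2=\Nm a/\Nm m$ lies in $F$, and hence so does $(\tr a)^2=r^2(\tr m)^2$.

\begin{lemma}\label{trace}
If $L$ and $M$ are admissible, then $\tr(lm)\in F$ for all $l\in L$ and $m\in M$.
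\end{lemma}

\begin{proof}
By linearity we may assume that $m\notin F$ and $\tr m\neq0$. For a small rational
number $s>0$, the two elements $(1\pm sl)m$ of $\kappa^{-1}(\Delta)$ are elliptic,
because $m$ is. Therefore
\[
  4s\,\tr(m)\tr(lm)=\big(\tr((1+sl)m)\big)^2-\big(\tr((1-sl)m)\big)^2\in F .
\]
We divide by $4s\tr(m)\in F^\times$.
\end{proof}

Let $D'\subset A$ be the $F$-linear span of all admissible fields. By (a) and (b) we
can fix an admissible field $L$, and an element $e\notin F$ of another admissible
field, such that $e$ does not fix $z_L$.

\begin{lemma}\label{span}
The space $D'$ is a quaternion algebra over $F$. We have $D'=L\oplus Le$ and
$D'\otimes_FR=A$.
\end{lemma}

\begin{proof}
By Lemma \ref{trace}, the form $\tr(xy)$ is $F$-valued on $D'$. It is nondegenerate
on $L$. So we can write $e=u+j$, with $u\in L$ and with $j\in D'$ orthogonal to $L$.
Write $L=F(i)$ with $\bar{i}=-i$. The equations $\tr j=\tr(ij)=0$ give
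\[
  ji=-ij,\qquad j^2=\tfrac12\tr(j^2)\in F .
\]
We have $j_\infty\neq0$, since $e$ does not fix $z_L$. The kernel of $j_\infty$ on
$\BR^2$ is stable under $i_\infty$, which has no real eigenvector. Hence $j_\infty$
is invertible and $j^2\neq0$. Thus $L\oplus Lj=L\oplus Le$ is a quaternion algebra.

Conjugation by $l\in L^\times$ permutes the admissible fields. So $D'$ contains the
elements $ljl^{-1}=(l/\bar{l})j$, and these span $Lj$. This shows that
$L\oplus Lj\subset D'$.

The Gram matrix of $1,i,j,ij$ for the trace form is diagonal with entries in
$F^\times$. As $A$ is free of rank $4$ over $R$, these four elements are an $R$-basis
of $A$. The coordinate of $x\in A$ at the basis vector $v$ is $\tr(xv)/\tr(v^2)$. For
$x\in D'$ it lies in $F$. Therefore $D'=L\oplus Lj$.
\end{proof}

\begin{lemma}\label{open}
Put $D'_+=D'\cap A_+$. Then $\Delta=\kappa(D'_+)$, and every elliptic element of $D'$
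generates a CM field over $F$.
\end{lemma}

\begin{proof}
Let $\delta\in\Delta$, and let $\alpha\in\GL_2^+(\BR)$ represent its first component.
The linear form $x\mapsto\tr(x\alpha)$ vanishes at some $x\neq0$ of the plane
$L_\BR=L\otimes_{F,\chi_0}\BR\subset\Mat_2(\BR)$, and then $x\alpha$ is elliptic. As
$L$ is dense in $L_\BR$, there is $l\in L^\times$ such that $l_\infty\alpha$ is
elliptic. By (a) we have $\kappa(l)\delta=\kappa(m)$ with $m$ in an admissible field.
Hence $\delta=\kappa(l^{-1}m)\in\kappa(D'_+)$.

For the other inclusion we consider the group $P=D'_+\cap\kappa^{-1}(\Delta)$. Let
$a\in P$ be elliptic. In \eqref{elliptic} we have $r=am^{-1}\in D'\cap R=F$. So
\emph{the field $F(a)$ is admissible}, and in particular $1+a\in P$. Now let
$x,y\in L$ be close to $1$ in $L_\BR$. Then $x^{-1}ye$ is an elliptic element of $P$,
and we obtain
\[
  x+ye=x\,(1+x^{-1}ye)\in P .
\]
Since $D'=L\oplus Le$, these elements fill a neighbourhood of $1+e$ in $D'_+$, for the
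topology induced by the dense embedding $D'_+\subset\GL_2^+(\BR)$. Thus $P$ is open,
hence closed, in $D'_+$. Its closure in the connected group $\GL_2^+(\BR)$ is a
subgroup with an interior point, so it is the whole group. We conclude that $P=D'_+$.
Every elliptic element of $D'$ lies in $D'_+$, so the last assertion is proved as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recognition}]
By Lemma \ref{span}, the algebras $D'$ and $D$ are isomorphic at $\chi_0$ and at all
finite places other than $\fp$. Suppose that $D'$ were split at a real place
$\chi\neq\chi_0$. Weak approximation in the vector space $D'$ would give an elliptic
$a\in D'$ with $\chi((\tr a)^2-4\Nm a)>0$. Then $F(a)$ would not be a CM field,
contrary to Lemma \ref{open}. So $D'$ and $D$ have the same invariant at every place
except possibly $\fp$. A quaternion algebra over $F$ is ramified at an even number of
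places, and is determined by them \cite[III, Thm.~3.1]{Vi}. Hence $D\cong D'$.

An isomorphism $D\to D'$ extends to an automorphism of the $R$-algebra $A$. By
Skolem--Noether it is inner at each place. At almost all finite places $v$ it preserves
$\Mat_2(O_{F_v})$, and there it is induced by an element of $\GL_2(O_{F_v})$. Therefore
$D'=c^{-1}Dc$ for some $c\in A^\times$, and Lemma \ref{open} finishes the proof.
\end{proof}

\section{The tower of Mumford curves and its complex uniformization}\label{s:tower}

In this section we attach to $\check{D}$ a group $\Delta$ as in Proposition
\ref{recognition}. The fields $\bar{\BQ}_p$ and $\BC$ are algebraically closed of the
same transcendence degree over $\bar{\BQ}$. \emph{We identify them by an isomorphism
over $\bar{\BQ}$.} Then $\BC$ is an algebraic closure of $E$, and the composite
$F\subset E\subset\BC$ is $\chi_0$. We put
$\Omega=\BP^1(\BC)\smallsetminus\BP^1(E)$, and we denote by $V$ the set of vertices of
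the Bruhat--Tits tree of $\PGL_2(E)$. We use Mumford's construction in the following
form, see \cite{Mum} and also \cite{Ku}.

\begin{theorem}[Mumford]\label{mumford}
Let $\Lambda\subset\PGL_2(E)$ be a discrete torsion free subgroup such that
$\Lambda\backslash V$ is finite. Then $\Lambda$ acts freely on $\Omega$, the quotient
$\Lambda\backslash\hat{\Omega}$ exists, and
$\hat{\Omega}\to\Lambda\backslash\hat{\Omega}$ is \'etale. The quotient is the
completion of a regular projective stable curve over $O_E$. Its generic fibre is smooth
and geometrically connected of genus at least $2$, and is as a rigid space the quotient
of the $p$-adic half plane by $\Lambda$. In particular, its set of $\bar{\BQ}_p$-points
is $\Lambda\backslash\Omega$.
\end{theorem}

\begin{lemma}\label{small}
\begin{enumerate}
\item The groups $\Gamma_g$ are discrete in $\PGL_2(E)$. The sets
$\Gamma_g\backslash V$ and $\check{D}^\times\backslash G/K$ are finite.
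\item Let $w\neq\fp$ be a finite place. There is an open subgroup
$U\subset D_w^\times$ such that every $K$ whose projection to $D_w^\times$ lies in $U$
is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\check{D}^\times/F^\times$ is discrete in the adelic points of the
adjoint group. The archimedean factors are compact, and at the finite places away from
$\fp$ the group $\Gamma_g$ lies in a compact subgroup. So $\Gamma_g$ is discrete in the
remaining factor $\PGL_2(E)$. Next, $\GL_2(E)$ has two orbits on $V\times\BZ$, with open
compact stabilizers. Hence
\[
  \coprod_{g\in\check{D}^\times\backslash G/K}\Gamma_g\backslash V
  =\check{D}^\times\backslash(V\times G/K)
\]
is the union of two quotients of
$\check{D}^\times\backslash(\check{D}\otimes\BA_f)^\times$ by open compact subgroups.
These are finite, by the finiteness of the class number.

(2) The function $t=\tr^2/\Nm$ is invariant under conjugation. Let
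$b\in\check{D}^\times\smallsetminus F^\times$ have finite order modulo $F^\times$. Then
$\zeta=b/\bar{b}\neq1$ is a root of unity of degree at most $2$ over $F$. So
$t(b)=2+\zeta+\zeta^{-1}$ lies in a fixed finite subset of $F\smallsetminus\{4\}$. Since
$t(1)=4$, we can choose $U$ such that $t(U)$ misses this set.
\end{proof}

From now on $K$ runs through the small subgroups. This class is closed under conjugation
and under passage to open subgroups. By Theorem \ref{mumford} there is a regular
projective stable curve $\CX_K$ over $O_E$ with completion
\begin{equation}\label{XK}
  \check{D}^\times\backslash(\hat{\Omega}\times G/K)
  =\coprod_{g\in\check{D}^\times\backslash G/K}\Gamma_g\backslash\hat{\Omega}.
\end{equation}
For $g\in G$ and $g^{-1}K'g\subset K$, right multiplication by $g$ is an \'etale morphism
of these formal schemes. By Grothendieck's existence theorem it comes from a finite \'etale
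morphism $\CX_{K'}\to\CX_K$, the Hecke operator of $g$.

The set $X_K=\CX_K(\BC)$ is a compact Riemann surface, whose components are the subsets
$\Gamma_g\backslash\Omega$. We consider the right $\bar{G}$-set
\[
  X=\check{D}^\times\backslash(\Omega\times\bar{G}).
\]
Since $ZK=F^\times K$, we have $X/K=X_K$. The image of $K$ in $\bar{G}$ is profinite, and
it acts freely on $X$ because the groups $\Gamma_g$ act freely on $\Omega$. It follows that
$X=\varprojlim X_K$.

\begin{definition}
A \emph{sheet} is a map $f\colon\CH\to X$ such that, for every $K$, the induced map
$f_K\colon\CH\to X_K$ is a holomorphic covering of a connected component.
\end{definition}

Fix $K$ for the moment. By the uniformization theorem, each component of $X_K$ is covered
by $\CH$. The maps $X_{K'}\to X_K$ for $K'\subset K$ are finite coverings and $\CH$ is
simply connected. So such a covering lifts to a sheet, and the lift is determined by its
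value at one point. The uniqueness of pointed universal coverings now gives:
\begin{equation}\label{sheets}
  \parbox{0.82\textwidth}{If $f,f'$ are sheets and $f(z)=f'(z')$, then
  $f=f'\circ\alpha$ for some $\alpha\in\PGL_2^+(\BR)$ with $\alpha z=z'$.}
\end{equation}
If $f$ is a sheet and $g\in\bar{G}$, then $fg\colon z\mapsto f(z)g$ is a sheet. We fix one
sheet $f$ and define the group
\[
  \Delta=\{(\alpha,g)\in\PGL_2^+(\BR)\times\bar{G}\mid
  f(\alpha z)g=f(z)\text{ for all }z\in\CH\}.
\]

\begin{lemma}\label{complex}
The map $(z,g)\mapsto f(z)g$ induces a bijection
$\Delta\backslash(\CH\times\bar{G})\to X$.
\end{lemma}

\begin{proof}
The map is $\Delta$-invariant by definition. Suppose that $f(z)g=f(z')g'$. We apply
\eqref{sheets} to $f$ and $fg'g^{-1}$, and obtain an element $(\alpha,g'g^{-1})\in\Delta$
which sends $(z,g)$ to $(z',g')$. This proves injectivity. By \eqref{XK}, every
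$\bar{G}$-orbit in $X$ has points above all components of $X_K$. So $f(\CH)\bar{G}$ maps
onto $X_K=X/K$. Being stable under $K$, it equals $X$.
\end{proof}

We view points of $\Omega$ and of $\CH$ as lines in $\BC^2$. For $\omega\in\Omega$ let
$L_\omega\subset\check{D}$ be the subalgebra which preserves the line $\omega$. It is a
division ring, so the eigenvalue on $\omega$ is an embedding
$\varphi\colon L_\omega\to\BC$, which extends $\chi_0$. As $\check{D}$ is totally definite,
$L_\omega$ is either $F$ or a CM field, and $\varphi(\bar{b})$ is the complex conjugate of
$\varphi(b)$.

\begin{lemma}\label{stabilizer}
Let $f(z)=[\omega,g]$. There is an embedding of $F$-algebras $\rho\colon L_\omega\to A$,
compatible with the main involutions, such that
$\Delta_z=\kappa(\rho(L_\omega^\times))$.
\end{lemma}

\begin{proof}
For $b\in L_\omega$ let $\rho_\infty(b)$ be the unique real matrix which acts on the line
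$z$ by $\varphi(b)$. Then $\rho(b)=(\rho_\infty(b),g^{-1}bg)$ defines an embedding which
respects the involutions. For $b\neq0$, the derivative of $b$ at $\omega$ and the derivative
of $\rho_\infty(b)$ at $z$ are both equal to $\varphi(\bar{b})/\varphi(b)$.

The stabilizer of $x=[\omega,g]$ in $\bar{G}$ consists of the elements $k=g^{-1}bg$ with
$b\in L_\omega^\times$. By \eqref{sheets}, it is also the image of the projection
$\Delta_z\to\bar{G}$. So it suffices to show that $(\alpha,k)\in\Delta_z$ implies
$\alpha=\rho_\infty(b)$ in $\PGL_2^+(\BR)$.

The transition maps are \'etale. They therefore identify the Zariski tangent spaces of all
the curves $\CX_K\otimes\BC$ at the images of $x$ with a single complex line. The Hecke
operator $k$ acts on this line by a scalar $\lambda$. As $\lambda$ is defined
algebraically, it can be computed in the rigid analytic chart
$\omega'\mapsto[\omega',g]$ as well as in the holomorphic chart $z'\mapsto f(z')$. We have
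\[
  [\omega',g]k=[b^{-1}\omega',g],\qquad f(z')k=f(\alpha^{-1}z').
\]
Hence the derivative of $b$ at $\omega$ and the derivative of $\alpha$ at $z$ are both
equal to $\lambda^{-1}$. Thus $\alpha$ and $\rho_\infty(b)$ are automorphisms of $\CH$
which fix $z$ and have the same derivative there. So they coincide.
\end{proof}

\begin{lemma}\label{CMpoints}
For each quadratic extension $E'\subset\BC$ of $E$ there are $z\in\CH$, $g\in\bar{G}$ and
$\omega\in\Omega\cap\BP^1(E')$ such that $f(z)=[\omega,g]$ and
$L_\omega\otimes_FE\cong E'$.
\end{lemma}

\begin{proof}
Write $E'=E(\sqrt{d})$. The condition $(\tr b)^2-4\Nm b\in d\,(E^\times)^2$ defines a
nonempty open subset of $\Mat_2(E)$. It contains an element $b$ of the dense subset
$\check{D}$. We take for $\omega$ an eigenline of $b$, so that $L_\omega=F(b)$. Lemma
\ref{complex} provides $z$ and $g$.
\end{proof}

\begin{proposition}\label{hypotheses}
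The group $\Delta$ has the properties {\rm (a)} and {\rm (b)} of Proposition
\ref{recognition}.
\end{proposition}

\begin{proof}
Property (a) is Lemma \ref{stabilizer}. For (b) we apply Lemma \ref{CMpoints} to the
unramified quadratic extension of $E$ and to a ramified one. The two points $\omega$ have
different fields of definition, so they are not conjugate under $\check{D}^\times$. Hence the
two points $z$ are distinct. Their stabilizers are nontrivial by Lemma \ref{stabilizer}.
\end{proof}

\section{The comparison with the Shimura curves}\label{s:unif}

In this section we identify the two towers, first over $\BC$ and then over
$O_{\breve{E}}$. Put $\CH^\pm=\BC\smallsetminus\BR$ and
$S=D^\times\backslash(\CH^\pm\times\bar{G})$, so that $S/K=\Sh_K(\BC)$.

By Propositions \ref{hypotheses} and \ref{recognition} we have
$\Delta=\kappa(c^{-1}D_+c)$ for some $c\in A^\times$. The group $D^\times$ permutes the two
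components of $\CH^\pm$ transitively, and $D_+$ is the stabilizer of the component
$c_\infty\CH$. By Lemma \ref{complex} we therefore obtain a $G$-equivariant bijection
\[
  \phi\colon X\longrightarrow S,\qquad f(z)g\longmapsto[c_\infty z,c_fg].
\]
The induced bijections $X_K\to\Sh_K(\BC)$ are holomorphic, because the sheets $fg$ provide
local charts on $X_K$. So they are isomorphisms of smooth projective curves
\[
  \phi_K\colon\CX_K\otimes_{O_E}\BC\overset{\sim}{\longrightarrow}\Sh_K\otimes_E\BC ,
\]
and they commute with the Hecke operators. It remains to compute their Galois conjugates. The
notation is that of \S\ref{s:conv}.

\begin{proposition}\label{galois}
For each $\sigma$ in the Weil group $W_E$ we have
${}^\sigma\phi_K=\phi_K\circ\Pi^{-\deg\sigma}$.
\end{proposition}

\begin{proof}
Since $\Pi$ is defined over $E$, the elements $\sigma$ which satisfy the equation form a
subgroup. Two distinct subgroups of index $2$ generate $W_E$. So we may assume that
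$\sigma\in W_{E'}$ for a quadratic extension $E'/E$.

Let $x=f(z)=[\omega,g]$ be as in Lemma \ref{CMpoints}, and let $\rho$ be as in Lemma
\ref{stabilizer}. By the last assertion of Proposition \ref{recognition}, the CM field
$M=c\rho(L_\omega)c^{-1}$ is contained in $D$. The group $M^\times$ fixes $z'=c_\infty z$,
and $M\otimes_FE\cong E'$.

Let $y\in X_K$ be the image of a point of the orbit $xG$. It is fixed by $\sigma$, because
$\omega\in\BP^1(E')$. Its image $\phi_K(y)$ has the form $[z',g']$. So Lemma \ref{localrec}
gives
\[
  {}^\sigma\phi_K(y)=\sigma(\phi_K(y))=\phi_K(y)\,\Pi^{-\deg\sigma}
  =\phi_K(y\,\Pi^{-\deg\sigma}).
\]
The points $\phi_K(y)$ include $[dz',g']=[z',d^{-1}g']$ for all $d\in D^\times$ and
$g'\in G$. As $D^\times$ is dense in $\GL_2(\BR)$, they are dense in $\Sh_K(\BC)$. Hence the
two morphisms in question agree on a Zariski dense set, and they are equal.
\end{proof}

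\begin{proof}[Proof of Theorem \ref{main}]
The automorphism $\Pi$ of $\CX_K$ has finite order $n$, since all components of the generic
fibre have genus at least $2$. Let $E_n/E$ be the unramified extension of degree $n$. The
isomorphism $\phi_K$ is defined over some finite extension of $E$, and it is fixed by
$W_{E_n}$ by Proposition \ref{galois}. So it is defined over $E_n$. For $\deg\sigma=1$ the
same proposition says that, over $E_n$,
\begin{equation}\label{descent}
  (\id\times\tau_c)\circ\phi_K=\phi_K\circ(\Pi^{-1}\times\tau_c).
\end{equation}

The $n$-th power of the automorphism $\Pi^{-1}\times\tau_c$ of
$\CX_K\otimes_{O_E}O_{E_n}$ is the identity. So it defines a descent datum relative to the
finite \'etale Galois extension $O_{E_n}/O_E$. This datum is effective because $\CX_K$ is
projective. We obtain an $O_E$-scheme $\widetilde{\Sh}_K$ with an isomorphism
\begin{equation}\label{integral}
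  \CX_K\otimes_{O_E}O_{E_n}\overset{\sim}{\longrightarrow}
  \widetilde{\Sh}_K\otimes_{O_E}O_{E_n}
\end{equation}
which carries $\Pi^{-1}\times\tau_c$ to $\id\times\tau_c$. By \eqref{descent}, the generic
fibre of $\widetilde{\Sh}_K$ is identified with $\Sh_K$ in such a way that \eqref{integral}
extends $\phi_K$. The scheme $\widetilde{\Sh}_K$ is a regular stable curve, because this can
be checked after the \'etale base change to $O_{E_n}$.

The Hecke operators of the tower $(\CX_K)$ commute with the central element $\Pi$. So they
descend to the tower $(\widetilde{\Sh}_K)$. Since $\phi$ is equivariant, they restrict to the
Hecke operators of $(\Sh_K)$ on the generic fibres. This proves (1). Finally we extend
\eqref{integral} to $O_{\breve{E}}$ and complete along the special fibre. By \eqref{XK}, the
result is an isomorphism $\Theta_K$ with the properties (2) and (3).
\end{proof}

\begin{remark}
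An arbitrary open compact $K\subset G^\fp$ has a small open normal subgroup $K'$. Dividing by
$K/K'$, we obtain (2) and (3) for the normal model $\widetilde{\Sh}_{K'}/(K/K')$ of $\Sh_K$.
\end{remark}

\section{Conventions about Galois actions and canonical models}\label{s:conv}

Our conventions agree with those of \cite[\S\S7, 8]{BZ}. Let $W_E\subset\Gal(\BC/E)$ be the
Weil group. An element $\sigma\in W_E$ induces $\tau^{\deg\sigma}$ on the unramified
extensions of $E$, where $\tau$ is the arithmetic Frobenius. For $E$-schemes $Y,Y'$ and a
morphism $\psi\colon Y\otimes_E\BC\to Y'\otimes_E\BC$ we put
\[
  {}^\sigma\psi=(\id\times\sigma_c)\circ\psi\circ(\id\times\sigma_c)^{-1},
  \qquad\sigma_c=\Spec\sigma^{-1}.
\]
On $\BC$-valued points this reads ${}^\sigma\psi(y)=\sigma(\psi(\sigma^{-1}y))$.

We identify $\CH^\pm$ with the conjugacy class of $h_D$ by the equivariant holomorphic
bijection $z\mapsto h_z$. Let $M\subset D$ be a CM field, quadratic over $F$, and let
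$z\in\CH^\pm$ be fixed by $M^\times$. Then $h_z$ is the inverse of the isomorphism
$(M\otimes_{F,\chi_0}\BR)^\times\to\BC^\times$ given by one of the two extensions
$\varphi\colon M\to\BC$ of $\chi_0$. The reflex field of $(M^\times,h_z)$ is $\varphi(M)$,
and the reflex norm is $\varphi^{-1}$. The Artin map is normalized so that prime elements
correspond to arithmetic Frobenius elements. The canonical model is then characterized by two
conditions, cf.\ \cite[\S3]{De} and \cite[\S8]{BZ}. First, the Hecke operators are defined
over $\chi_0(F)$. Secondly, for all $M$ and $z$ as above,
\begin{equation}\label{rec}
  \sigma[z,g]=[z,a^{-1}g]
\end{equation}
whenever $a$ is a finite idele of $M$ and $\sigma\in\Aut(\BC/\varphi(M))$ acts on the maximal
abelian extension of $\varphi(M)$ by the Artin symbol of $\varphi(a)$. Of the second
condition we have used only the following consequence.

\begin{lemma}\label{localrec}
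Let $M$ and $z$ be as above, and let $E'\subset\BC$ be the quadratic extension of $E$ which is
isomorphic to $M\otimes_FE$. For $\sigma\in W_{E'}\subset W_E$ and $g\in G$ we have
$\sigma[z,g]=[z,g\,\Pi^{-\deg\sigma}]$ in $\Sh_K(\BC)$.
\end{lemma}

\begin{proof}
The embedding $\varphi$ extends $E$-linearly to an isomorphism $M\otimes_FE\to E'$. Let
$a\in(M\otimes_FE)^\times\subset D_\fp^\times$ be such that $\varphi(a)$ corresponds to
$\sigma$ under the local Artin map of $E'$. The local and global Artin maps are compatible, so
\eqref{rec} holds for this $a$. Moreover
$\ord\Nm a=\ord\Nm_{E'/E}\varphi(a)=\deg\sigma$. Hence the image of $a$ in $G$ is the central
element $\Pi^{\deg\sigma}$.
\end{proof}

\end{document}
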